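\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Infinite log-concavity: partitions and convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The operator $\cL$ replaces the $k$th term of a real sequence $(a_k)$ by $a_k^2-a_{k-1}a_{k+1}$, and a sequence is {\it infinitely log-concave\/} if iterating $\cL$ never produces a negative term. We show that all iterates of the partition function $p(n)$ are positive at every $n\ge10^9$. In earlier results the starting point depended on the number of iterations. A common starting point also exists for plane partitions, overpartitions and many other Euler products. We then prove the conjecture of Medina and Straub that all sufficiently high powers of a polynomial with positive coefficients have infinitely log-concave coefficients. The proofs rest on a variant of the $r$-factor log-concavity of McNamara and Sagan which applies at a single index and allows negative terms elsewhere. No computer verification is needed.
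\end{abstract}

\section{Introduction}

Let $a=(a_k)$ be a sequence of real numbers indexed by the integers. Finite and one-sided sequences are included by padding them with zeros. Write $\cL a$ for the sequence whose $k$th term is
$$
a_k^2-a_{k-1}a_{k+1},
$$
and put $a^{(j)}=\cL^ja$. Thus $a$ is log-concave when $a^{(1)}$ has no negative term. Following Boros and Moll~\cite{bm}, we say that $a$ is {\it infinitely log-concave\/} when this holds for every $a^{(j)}$ with $j\ge1$.

There are two main ways to establish this property. Br\"and\'en~\cite{bra} proved that $\cL$, acting on coefficients, preserves the class of polynomials with only real negative zeros. Real zeros were also the route by which Xie and Zhang~\cite{xz} recently settled the original conjecture of Boros and Moll. The other way is that of McNamara and Sagan~\cite{ms}: find a condition stronger than log-concavity which $\cL$ preserves, and show that it is reached after finitely many steps. Liu and Mao~\cite{lm} combined this idea with complex analysis to treat the Taylor coefficients of the Riemann $\xi$-function. Independently, Xie, Zhang and Zhang~\cite{xzz} did the same for five families of combinatorial sequences.

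Both approaches prove positivity at all indices together. So neither applies to the number $p(n)$ of partitions of $n$, for which $p^{(1)}(1)=-1$. Nicolas~\cite{nic} and DeSalvo and Pak~\cite{dp} showed that $p^{(1)}(n)>0$ for $n\ge26$. It is also known that $p^{(2)}(n)>0$ for $n\ge222$; see~\cite{hz,jw}. Hou and Zhang~\cite{hz} proved that each iterate is nonnegative from some point on, and Banerjee, Bringmann and Rolen~\cite{bbr} gave the asymptotics of $p^{(j)}(n)$ for fixed $j$. As is pointed out in~\cite[Section 1]{xzz}, such results do not provide a tail on which all the iterates are positive. This leaves the following question.

\begin{prob}
\label{p:prob}
Is there a single $N$ such that $p^{(j)}(n)>0$ for all $n\ge N$ and all $j\ge0$?
\end{prob}

Our second problem concerns finite sequences. Odlyzko and Richmond~\cite{or} proved that high powers of a polynomial with positive coefficients have log-concave coefficients. On the basis of experiments, Medina and Straub~\cite[Section 5]{mst} predicted that much more is true.

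\begin{conj}[Medina--Straub]
\label{ms:con}
If $P(z)$ is a polynomial with positive coefficients, then the coefficient sequence of $P(z)^N$ is infinitely log-concave for all sufficiently large $N$.
\end{conj}

We answer Problem~\ref{p:prob} affirmatively and prove Conjecture~\ref{ms:con}. Section~\ref{peaks} introduces a condition, preserved by $\cL$, which forces positivity at one index without any assumption on the signs of the other terms. In Section~\ref{smooth} we show that this condition is reached by sequences which are close to a suitable holomorphic function near the given index. In Section~\ref{part} we deduce that $N=10^9$ works in Problem~\ref{p:prob}. Section~\ref{gen} restates the criterion in terms of generating functions and applies it to other kinds of partitions. Conjecture~\ref{ms:con} is proved in Section~\ref{pow}. The last section shows that the accuracy demanded by our criterion is essentially best possible, and offers a conjecture about the least $N$ in Problem~\ref{p:prob}.

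\section{Peaks}
\label{peaks}

Let $r_0=(3+\sqrt5)/2$. If a nonnegative sequence satisfies $a_k^2\ge r_0a_{k-1}a_{k+1}$ for all $k$, then so does $\cL a$. This is the lemma on $r$-factor log-concavity in~\cite[Lemma 2.1]{ms}; see also Craven and Csordas~\cite{cc}. Knowing the inequality at one index is not enough to protect that index. For instance, it holds in the middle of $3,1,2,1,3$. But the next iterate is $9,-5,3,-5,9$, and the one after that has middle term $-16$. The damage is done by large terms further away, so we look for a condition which compares one term with all the others.

By a {\it tilt\/} of $(a_k)$ we mean a sequence $(ct^ka_k)$ with $c,t>0$. Tilting multiplies $a_k^{(j)}$ by $(ct^k)^{2^j}$, and so it changes no signs. Put
$$
\rho=\sqrt2-1,
$$
the positive root of $1-\rho^2=2\rho$. Say that $a$ has a {\it peak at $n$\/} if $a_n>0$ and there is a $t>0$ with
$$
t^k|a_{n+k}|\le\rho^{|k|}a_n\qquad\mbox{for all integers $k$.}
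$$

\begin{lem}
\label{peak:le}
If a real sequence $a$ has a peak at $n$, then so does $\cL a$. In particular, $a_n^{(j)}>0$ for all $j\ge0$.
\end{lem}

\begin{proof}
After shifting and tilting we have $n=0$, $a_0=1$ and $|a_k|\le\rho^{|k|}$. Let $b=\cL a$. Then $b_0\ge1-\rho^2=2\rho$. If $k\ne0$ then $|k-1|+|k+1|=2|k|$, so
$$
|b_k|\le2\rho^{2|k|}\le2\rho\cdot\rho^{|k|}\le\rho^{|k|}b_0. \qedhere
$$
\end{proof}

To find a peak we have to bound the iterates far from $n$, where we may know nothing about their signs. A crude estimate will be enough. An {\it envelope\/} for $a$ is a sequence $(A_k)$ such that $|a_k|\le A_k$ for all $k$ and $\log A_k$ is a concave function of $k$, the value $-\infty$ being allowed.

\begin{lem}
\label{env:le}
If $(A_k)$ is an envelope for $a$, then $|a_k^{(j)}|\le\frac12(2A_k)^{2^j}$ for all $j$ and $k$.
\end{lem}

\begin{proof}
We have $|a_k^{(1)}|\le A_k^2+A_{k-1}A_{k+1}\le2A_k^2$. So $(2A_k^2)$ is an envelope for $\cL a$, and the result follows by induction.
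\end{proof}

\section{Nearly holomorphic sequences}
\label{smooth}

Write $\de^2F(z)=F(z+1)-2F(z)+F(z-1)$, and let
$$
g(u)=\log(1-e^{-u}),\qquad\re u>0,
$$
with the principal logarithm. Since $1-e^{-u}$ has positive real part, $g$ is holomorphic and $|\im g|<\pi/2$. Wherever the terms involved are positive, the {\it curvatures\/} $u_j(k)=-\de^2\log a_k^{(j)}$ satisfy
\begin{equation}
\label{rec}
a_k^{(j+1)}=\bigl(a_k^{(j)}\bigr)^2\bigl(1-e^{-u_j(k)}\bigr)
\qquad\mbox{and}\qquad
u_{j+1}=2u_j-\de^2g(u_j).
\end{equation}
So a slowly varying curvature is roughly doubled at each step.

The idea of following this doubling on shrinking discs in the complex plane is due to Liu and Mao~\cite{lm} and to Xie, Zhang and Zhang~\cite{xzz}. The next lemma, and Step~1 of the proof after it, follow~\cite[Section 2]{xzz}. We include the short arguments for completeness.

\begin{lem}[\cite{xzz}]
\label{strip:le}
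Suppose $G$ is holomorphic with $|\im G|\le\pi/2$ near the closed disc of radius $d>1$ about $z$. Then $|\de^2G(z)|\le4/(d^2-1)$.
\end{lem}

\begin{proof}
For $m\ge1$, the Taylor coefficients of $G$ at $z$ are given by
$$
c_md^m=\frac i\pi\int_0^{2\pi}\im G(z+de^{i\theta})\,e^{-im\theta}\,d\theta.
$$
Multiplying by a unimodular constant and taking real parts shows that, for some real $\beta$, we have $|c_m|d^m\le\frac12\int_0^{2\pi}|\cos(m\theta+\beta)|\,d\theta=2$. Now sum the series $\de^2G(z)=2\sum_{m\ge1}c_{2m}$.
\end{proof}

Our sequences will only be approximated by holomorphic functions, and $\cL$ magnifies the error. The total magnification over all steps turns out to be finite, which leads to the following criterion.

\begin{thm}
\label{main:th}
Let $\ell\ge25$ and put
$$
\la=e^{-\ell},\qquad M=8\sqrt{\ell/\la},\qquad
\ep=\exp\left(-\frac{\ell^2}{\log4}-4\ell\right).
$$
Let $a$ be a real sequence with envelope $(A_k)$, and let $n$ be an integer. Suppose that $f$ is holomorphic on the disc $|z-n|<M$, is real on the real axis, and satisfies
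\begin{enumerate}
\item[(i)] $\re f''(z)\le-\la$ throughout the disc,
\item[(ii)] $a_k>0$ and $|\log a_k-f(k)|\le\ep$ for all integers $k$ in the disc, and
\item[(iii)] $a_k\ge\la A_k$ for all integers $k$ in the disc.
\end{enumerate}
Then $a_n^{(j)}>0$ for all $j\ge0$.
\end{thm}

\begin{proof}
We may take $n=0$. Let $w=\la^{-1/2}$ and $K=\lceil3w\sqrt\ell\,\rceil$. Let $J$ be the least integer with $2^J\la\ge4$, so that $J\le2\ell$. We will show that $a_0^{(j)}>0$ for $j\le J$ and that $a^{(J)}$ has a peak at $0$. Lemma~\ref{peak:le} then completes the proof.

Define radii by
$$
M_0=M-1,\qquad M_{j+1}=M_j-d_j,\qquad d_j=1+4.5\cdot2^{-j/3}w.
$$
Since $\sum_{j\ge0}2^{-j/3}<4.85$ and $M\ge3w\sqrt\ell+25w$, we have
$$
M_J\ge M-1-2\ell-22w>K.
$$

\medskip
{\it Step 1: the holomorphic curvatures.}
Put $U_0=-\de^2f$ and $U_{j+1}=2U_j-\de^2g(U_j)$. We claim that, for $0\le j\le J$, the function $U_j$ is holomorphic on $|z|<M_j$, is real on the real axis, and satisfies
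\begin{equation}
\label{U}
\re U_j\ge0.52\cdot2^j\la.
\end{equation}
Since $U_0(z)=-\int_{-1}^1(1-|x|)f''(z+x)\,dx$, condition (i) gives $\re U_0\ge\la$. Suppose the claim holds up to some $j<J$. Then $U_{j+1}$ is holomorphic on $|z|<M_{j+1}$ and real on the real axis. On this disc Lemma~\ref{strip:le} gives
$$
|2^{-j-1}U_{j+1}-U_0|
\le\sum_{m=0}^j\frac{2^{-m-1}\cdot4}{d_m^2-1}
\le\frac{2\la}{4.5^2}\sum_{m\ge0}2^{-m/3}<0.48\la,
$$
which proves the claim.

\medskip
{\it Step 2: the error.}
Let
$$
\ep_j=4\ep\prod_{m=0}^{j-1}\left(1+\frac4{2^m\la}\right).
$$
With $x=2+\ell/\log2$, the factor indexed by $m$ is
$$
1+2^{x-m}\le2^{\max(x-m,0)}\exp\bigl(2^{-|x-m|}\bigr).
$$
Now $\sum_m2^{-|x-m|}\le4$, and $\sum_{m\ge0}\max(x-m,0)\le(x+\frac12)^2/2$ by convexity. So the logarithm of the product is at most $\ell^2/\log4+2.5\ell+7$. Hence
\begin{equation}
\label{epj}
\ep_j\le4e^{7-\ell/2}\la<0.02\la\qquad\mbox{for all $j$.}
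\end{equation}

We claim that, for $0\le j\le J$,
$$
a_k^{(j)}>0\ \mbox{ if }|k|<M_j+1,
\qquad
|u_j(k)-U_j(k)|\le2^j\ep_j\ \mbox{ if }|k|<M_j.
$$
For $j=0$ this follows from (ii). If it holds for $j$, then~\eqref{U} and~\eqref{epj} give
\begin{equation}
\label{u}
\min\{u_j(k),U_j(k)\}\ge2^{j-1}\la\qquad\mbox{for }|k|<M_j.
\end{equation}
Suppose also that $j<J$. By~\eqref{rec}, $a_k^{(j+1)}>0$ for $|k|<M_j$, and $M_j\ge M_{j+1}+1$. For real $u>0$ we have $0<g'(u)=1/(e^u-1)\le1/u$. Subtracting the recurrences for $u_{j+1}$ and $U_{j+1}$, we therefore get
$$
|u_{j+1}(k)-U_{j+1}(k)|\le\left(2+\frac4{2^{j-1}\la}\right)2^j\ep_j=2^{j+1}\ep_{j+1}
$$
for $|k|<M_{j+1}$. So the claim and~\eqref{u} hold for all $j\le J$.

\medskip
{\it Step 3: the peak.}
For $|k|\le K$ let
$$
\phi(k)=2^{-J}\log a_k^{(J)}=\log a_k+\sum_{j=0}^{J-1}2^{-j-1}g(u_j(k)).
$$
By~\eqref{u} we have $0>g(u_j(k))\ge g(\la/2)\ge\log(\la/3)$. Together with (iii), this yields
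\begin{equation}
\label{phi}
\phi(k)\le\log A_k\le\phi(k)+2\ell+\log3.
\end{equation}
Also $\de^2\phi(k)\le-\la/2$ for $|k|<K$, again by~\eqref{u}. These inequalities are unchanged if we tilt $a$ and its envelope in the same way. So we may assume that $\phi(0)=0$ and $\phi(1)=\phi(-1)$. Summing twice then gives $\phi(k)\le-\la k^2/4$ for $|k|\le K$. Since $2^J\la\ge4$, we obtain $a_0^{(J)}=1$ and
$$
0<a_k^{(J)}\le e^{-k^2}\le e^{-|k|}\qquad\mbox{for }|k|\le K.
$$

It remains to treat $|k|>K$. We have $2\ell+\log6\le2.1\ell\le\frac7{30}\la K^2$. So~\eqref{phi} shows that $\log(2A_0)\ge0$ and
$$
\log(2A_{\pm K})\le-\frac{\la K^2}{60}\le-\frac{\la K}4.
$$
By concavity, $\log(2A_k)\le-\la|k|/4$ whenever $|k|\ge K$. Lemma~\ref{env:le} now gives $|a_k^{(J)}|\le e^{-|k|}$ for these $k$ too. As $e^{-1}<\rho$, the sequence $a^{(J)}$ has a peak at $0$.
\end{proof}

\section{The partition function}
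\label{part}

We need two classical facts. Let $\kappa=\pi\sqrt{2/3}$. The first is that $p(k)\le e^{\kappa\sqrt k}$ for $k\ge0$; see~\cite[Theorem 14.5]{apo}. Hence an envelope for $p$ is given by
$$
A_k=e^{\kappa\sqrt k}\ \mbox{ for }k\ge0,\qquad A_k=0\ \mbox{ for }k<0.
$$
The second is Rademacher's series.

\begin{thm}[\cite{rad}]
Let $k\ge1$, $y=k-1/24$ and $\mu=\kappa\sqrt y$. Then
$$
p(k)=\frac1{2\sqrt3\,y}\sum_{m\ge1}\frac{S_m(k)}{\sqrt m}\,h(\mu/m),
\qquad h(x)=\cosh x-\frac{\sinh x}x,
$$
where $S_1(k)=1$ and $S_m(k)$ is a sum of at most $m$ roots of unity.\hfill\qed
\end{thm}

For complex $z$ we continue to write $y=z-1/24$ and $\mu=\kappa\sqrt y$. Using principal branches, we define
$$
f(z)=\mu+\log(1-1/\mu)-\log(4\sqrt3\,y)
$$
on the region where $\re y>0$ and $|\mu|>10$.

\begin{lem}
\label{f:le}
On this region
$$
\left|f''(z)+\frac\kappa4\,y^{-3/2}\right|\le\frac3{|y|^2},
$$
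and at its integer points $|\log p(k)-f(k)|\le40e^{-\mu/2}$.
\end{lem}

\begin{proof}
The first bound follows from
$$
f''(z)=-\frac\kappa4\,y^{-3/2}+\frac1{4y^2}\left(6-\frac\mu{\mu-1}-\frac{\mu^2}{(\mu-1)^2}\right).
$$
For the second, note that $h(x)/x^2$ is a power series with nonnegative coefficients. So for $m\ge2$ we have $0\le h(\mu/m)\le4m^{-2}h(\mu/2)\le4m^{-2}e^{\mu/2}$. Since $\sum_{m\ge2}m^{-3/2}\le2$, these terms contribute at most $8e^{\mu/2}$ in absolute value to Rademacher's sum. Also $2h(\mu)=e^\mu(1-1/\mu)+e^{-\mu}(1+1/\mu)$. Therefore
$$
\bigl|4\sqrt3\,y\,p(k)-e^\mu(1-1/\mu)\bigr|\le17e^{\mu/2}.
$$
It follows that $|p(k)e^{-f(k)}-1|\le19e^{-\mu/2}<1/2$, and we take logarithms.
\end{proof}

We can now solve Problem~\ref{p:prob}.

\begin{thm}
\label{p:th}
We have $p^{(j)}(n)>0$ for all $n\ge10^9$ and all $j\ge0$.
\end{thm}

\begin{proof}
We apply Theorem~\ref{main:th} with $\la=0.3\,n^{-3/2}$. At $n=10^9$ we have $32<\ell<32.3$. Both $\ell/\sqrt n$ and $\ell^2/\sqrt n$ decrease from there on, so for all $n\ge10^9$,
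$$
\frac{M^2}{n^2}=\frac{64\ell}{0.3\sqrt n}<0.22
\qquad\mbox{and}\qquad
\ell^2<0.04\sqrt n.
$$
Thus on the disc $|z-n|<M$ we have $|y/n-1|<1/2$ and $|\mu|>1.8\sqrt n$. In particular, Lemma~\ref{f:le} applies there.

Write $n/y=Re^{i\theta}$. This number lies in the disc with center $4/3$ and radius $2/3$, so $R\cos\theta\ge2/3$ and $|\theta|\le\pi/6$. The function $\cos(3\theta/2)/(\cos\theta)^{3/2}$ decreases on $[0,\pi/6]$, and hence
$$
\re\,(n/y)^{3/2}\ge\left(\frac23\right)^{3/2}\frac{\cos(\pi/4)}{(\cos(\pi/6))^{3/2}}>0.477.
$$
Since $\kappa/4>0.641$, we get $\re f''\le-0.305\,n^{-3/2}+12n^{-2}\le-\la$. This is (i).

Condition (ii) holds because $40e^{-0.9\sqrt n}\le e^{-\ell^2}\le\ep$. Finally, let $k$ be an integer in the disc. Each of $p(k)e^{-f(k)}$, $e^{\mu-\kappa\sqrt k}$ and $1-1/\mu$ exceeds $0.99$. So $p(k)/A_k\ge1/(8k)\ge1/(12n)\ge\la$, which is (iii).
\end{proof}

No initial terms have been discarded in Theorem~\ref{p:th}. Once $j\ge n$, the computation of $p^{(j)}(n)$ involves all the negative terms of $\cL p$. The theorem says that they never change the sign at $n$.

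\section{Generating functions}
\label{gen}

An exact formula is not needed in order to use Theorem~\ref{main:th}. Its hypotheses follow from saddle point conditions of the kind introduced by Hayman~\cite{hay}.

\begin{thm}
\label{saddle:th}
There is an absolute constant $\si_0$ with the following property. Let $\si\ge\si_0$, $\La=\log\si$ and $\eta=\La^2/\si$. Let $n$ be an integer and $t>0$. Let $F(z)=\sum_{k\ge0}a_kz^k$ be a nonzero series with nonnegative coefficients and radius of convergence greater than $te^{2\eta}$. Suppose that
\begin{enumerate}
\item[(a)] $F(te^s)=F(t)\,e^{ns+\si^2s^2/2}\,(1+E(s))$ with $|E(s)|\le1/4$ for all complex $s$ with $|s|\le2\eta$, and
\item[(b)] $|F(te^{i\theta})|\le F(t)\,e^{-3\La^2}$ for $\eta\le|\theta|\le\pi$.
\end{enumerate}
Then $a_n^{(j)}>0$ for all $j\ge0$.
\end{thm}

\begin{proof}
By tilting we may assume that $t=1$ and $F(1)=1$. All estimates below are for $\si\to\infty$, with absolute constants. In Theorem~\ref{main:th} take $\la=1/(2\si^2)$, so that $\ell=2\La+\log2$ and $M=O(\si\sqrt\La)$. Define
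$$
W(x)=\frac1{2\pi i}\int_{-i\eta}^{i\eta}F(e^s)e^{-(n+x)s}\,ds,
\qquad
G(x)=\frac{e^{-x^2/(2\si^2)}}{\si\sqrt{2\pi}}.
$$
Both functions are entire and real on the real axis. With $s_x=x/\si^2$, condition (a) gives
$$
\frac{W(x)}{G(x)}=\frac\si{i\sqrt{2\pi}}\int_{-i\eta}^{i\eta}e^{\si^2(s-s_x)^2/2}\,(1+E(s))\,ds.
$$

Let $x$ be complex with $|x|\le2M$, so that $|s_x|=o(\eta)$. Replace the path by the other three sides of the rectangle with vertices $\pm i\eta$ and $\re s_x\pm i\eta$. On the horizontal sides the exponential has modulus at most $e^{-\La^4/3}$, so they contribute $o(1)$. On the vertical side $s=s_x+iy$, where $y$ runs over a real interval containing $[-\eta/2,\eta/2]$. There we are integrating $1+E$ against the positive weight $\si e^{-\si^2y^2/2}/\sqrt{2\pi}$, whose mass is $1-o(1)$. Thus $|W/G-1|\le1/2$ on $|x|\le2M$ when $\si$ is large.

We can therefore define
$$
f(n+x)=-\frac{x^2}{2\si^2}-\log(\si\sqrt{2\pi})+\log\frac{W(x)}{G(x)},
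$$
and the last term has modulus less than $1$. For $|x|<M$, Cauchy's estimate gives $|f''+2\la|\le2/M^2\le\la$. This proves (i).

Now let $x$ be an integer with $|x|<M$. By Cauchy's formula and (b), $|a_{n+x}-W(x)|\le e^{-3\La^2}$. On the other hand, $W(x)\ge G(x)/2\ge e^{-O(\La)}$. So $a_{n+x}>0$ and
$$
|\log a_{n+x}-f(n+x)|\le\exp\bigl(-3\La^2+O(\La)\bigr).
$$
Since $\log\ep=-(4/\log4)\La^2+O(\La)$ and $4/\log4<2.9$, we obtain (ii).

Finally, let $A_k$ be the minimum of $F(e^s)e^{-ks}$ over $-\eta\le s\le\eta$. Then $a_k\le A_k$, and $\log A_k$ is a minimum of affine functions of $k$. So $(A_k)$ is an envelope. For $x$ as in the previous paragraph, the choice $s=s_x$ gives
$$
A_{n+x}\le\tfrac54e^{-x^2/(2\si^2)}=O(\si a_{n+x}),
$$
and (iii) follows.
\end{proof}

Our first application is to Euler products. The following estimate will take care of (b).

\begin{lem}
\label{cos:le}
Let $1\le r\le q$ be coprime integers. There is a $\gamma>0$ such that, for all large integers $X$ and all $|\theta|\le\pi$,
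$$
\frac1X\sum_{X<m\le2X}\bigl(1-\cos(qm+r)\theta\bigr)\ge\gamma\min(1,X^2\theta^2).
$$
\end{lem}

\begin{proof}
If not, there is a sequence of pairs $(X,\theta)$, with $X\to\infty$ and $\theta\ne0$, along which the left side is $o(\min(1,X^2\theta^2))$. The sum of the cosines has modulus at most $1/|\sin(q\theta/2)|$, so $X\sin(q\theta/2)$ must stay bounded. Passing to a subsequence, we have $\theta=2\pi h/q+(y+o(1))/X$ for a fixed real $y$ and a fixed integer $h$ with $|h|\le q/2$. The left side then tends to
$$
\int_1^2\bigl(1-\cos(2\pi hr/q+qyx)\bigr)\,dx,
$$
which vanishes only if $y=0$ and $h=0$. In that case $X\theta\to0$, so every summand is eventually at least $X^2\theta^2/3$. This is a contradiction.
\end{proof}

\begin{thm}
\label{euler:th}
Let $\alpha,c,C>0$, let $1\le r\le q$ be coprime integers, and let
$$
\sum_{k\ge0}a_kz^k=\prod_{m\ge1}(1-z^m)^{-b_m}.
$$
Suppose that $0\le b_m\le Cm^{\alpha-1}$ for all $m$, and that $b_m\ge cm^{\alpha-1}$ for all large $m\equiv r\pmod q$. Then there is an $N$ such that $a_n^{(j)}>0$ for all $n\ge N$ and all $j\ge0$.
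\end{thm}

\begin{proof}
Call the product $F(z)$. For $|z|<1$ we have $\log F(z)=\sum_{k\ge1}c_kz^k$, where $kc_k=\sum_{m\mid k}mb_m$. Thus
$$
c_k\ge b_k\qquad\mbox{and}\qquad\sum_{k\le x}kc_k\le x\sum_{m\le x}b_m=O(x^{\alpha+1}).
$$
It follows that, for $\nu=1,2,3$,
$$
\Phi_\nu(\tau):=\sum_{k\ge1}k^\nu c_ke^{-k\tau}\asymp\tau^{-\alpha-\nu}\qquad\mbox{as }\tau\to0^+.
$$
Indeed, the upper bound comes from partial summation. The lower bound comes from the terms $k=qm+r$ with $X<m\le2X$, where $X=\lceil1/\tau\rceil$, since each of these has $c_ke^{-k\tau}\gg\tau^{1-\alpha}$.

Choose $\tau$ with $\Phi_1(\tau)=n$, and put $t=e^{-\tau}$ and $\si^2=\Phi_2(\tau)$. As $n\to\infty$ we have $\tau\to0$, $\La\asymp\log(1/\tau)$ and $\eta\asymp\tau^{1+\alpha/2}\La^2=o(\tau)$. For $|s|\le2\eta$, Taylor's theorem gives
$$
\left|\log F(te^s)-\log F(t)-ns-\si^2s^2/2\right|\le(2\eta)^3\Phi_3(\tau/2)=O(\tau^{\alpha/2}\La^6),
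$$
which tends to $0$. For $\eta\le|\theta|\le\pi$, Lemma~\ref{cos:le} gives
$$
\log\frac{F(t)}{|F(te^{i\theta})|}=\sum_{k\ge1}c_ke^{-k\tau}(1-\cos k\theta)\gg\min(\tau^{-\alpha},\si^2\theta^2)\gg\La^4.
$$
So Theorem~\ref{saddle:th} applies for all large $n$.
\end{proof}

The theorem covers plane partitions ($b_m=m$), partitions with any fixed number of colors, and partitions with no part divisible by a fixed $q\ge2$. Taking $q=2$ gives partitions into distinct parts. It also covers overpartitions ($b_m=2$ for odd $m$ and $b_m=1$ for even $m$), for which each fixed number of iterations was treated in~\cite{mzz}.

\section{Powers of a polynomial}
\label{pow}

Theorem~\ref{saddle:th} will handle every coefficient of $P(z)^N$ except for a bounded number at either end. After a tilt, those coefficients converge to the coefficients of $e^z$. So we begin with the sequence $1/k!$, for which we use Br\"and\'en's theorem.

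\begin{thm}[\cite{bra}]
\label{bra:th}
If the real polynomial $\sum_ka_kz^k$ has only real negative zeros, then so does $\sum_ka_k^{(1)}z^k$.\hfill\qed
\end{thm}

For sequences supported on $k\ge0$, put $\|a\|_T=\sup_kT^k|a_k|$. A sequence of entire functions converges locally uniformly exactly when its coefficient sequences converge in $\|\cdot\|_T$ for every $T>0$. The operator $\cL$ is continuous for this convergence, because
\begin{equation}
\label{cont}
\|\cL a-\cL b\|_{T^2}\le2\,\|a-b\|_T\,(\|a\|_T+\|b\|_T).
\end{equation}
In particular, Theorem~\ref{bra:th} shows that $1/k!$ is infinitely log-concave. That alone says nothing about nearby sequences, so we need a stronger statement.

\begin{lem}
\label{exp:le}
Let $b_k=1/k!$ for $k\ge0$. Then $b_k^{(j)}>0$ for all $j,k\ge0$. Moreover, for each fixed $n\ge0$,
$$
x_j(n):=\frac{b_{n-1}^{(j)}\,b_{n+1}^{(j)}}{\bigl(b_n^{(j)}\bigr)^2}\longrightarrow0\qquad\mbox{as }j\to\infty.
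$$
\end{lem}

\begin{proof}
Let $\cP$ be the set of locally uniform limits of polynomials $\prod_m(1+\alpha_mz)$ with all $\alpha_m>0$. It contains $e^z$. By Theorem~\ref{bra:th} and~\eqref{cont}, it contains the generating function of every $b^{(j)}$. Newton's inequalities pass to the limit, so $k!\,b_k^{(j)}$ is log-concave in $k$. Hence $b_k^{(j+1)}\ge(b_k^{(j)})^2/(k+1)$, which proves positivity.

If $F=\prod_m(1+\alpha_mz)$, then $H=zF'/F$ satisfies
$$
H'=\sum_m\frac{\alpha_m}{(1+\alpha_mz)^2},\quad
-\frac{H''}2=\sum_m\frac{\alpha_m^2}{(1+\alpha_mz)^3},\quad
\frac{H'''}6=\sum_m\frac{\alpha_m^3}{(1+\alpha_mz)^4}.
$$
Using the Cauchy--Schwarz inequality, we get
\begin{equation}
\label{H}
H''\le0\qquad\mbox{and}\qquad3(H'')^2\le2H'H'''\qquad\mbox{for }z>0.
\end{equation}
These inequalities survive when $F(z)$ is replaced by $cz^{-m}F(tz)$ with $c,t>0$. They also pass to locally uniform limits on $\mathbb C\setminus\{0\}$, provided the limit is positive for $z>0$. In particular they hold throughout $\cP$.

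We now use induction on $n$, starting from $x_j(0)=0$. Let $n\ge1$, assume that $x_j(n-1)\to0$, and put $\xi=\limsup_jx_j(n)\le1$. For each $j$, choose $c,t>0$ so that the numbers $y_k=ct^kb_{n-1+k}^{(j)}$ satisfy $y_0=y_1=1$. Then $y_{-1}=x_j(n-1)$, $y_2=x_j(n)$ and
\begin{equation}
\label{next}
x_{j+1}(n)=\frac{(1-y_{-1})(y_2^2-y_3)}{(1-y_2)^2}.
\end{equation}
For $k\ge1$, log-concavity gives $y_{-k}\le y_{-1}^k$, and $y_{-k}=0$ once $k\ge n$. The log-concavity of $(n-1+k)!\,y_k$ gives $y_k\le n^k/k!$.

So there is a subsequence of $j$'s along which $x_{j+1}(n)\to\xi$ and $\sum_ky_kz^k$ converges, locally uniformly on $\mathbb C\setminus\{0\}$, to an entire function
$$
G(z)=1+z+\beta z^2+\gamma z^3+\cdots
$$
with nonnegative coefficients and $\beta\le\xi$. Thus~\eqref{H} holds for
$$
zG'/G=z-(1-2\beta)z^2+(1-3\beta+3\gamma)z^3+\cdots.
$$
Letting $z\to0$, we find that $\beta\le1/2$ and $3\gamma\ge4\beta^2-\beta$. (For functions in $\cP$ these two inequalities are known; compare~\cite{nv}.) Now~\eqref{next} gives
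$$
\xi=\frac{\beta^2-\gamma}{(1-\beta)^2}\le\frac\beta{3(1-\beta)}\le\frac23\,\beta\le\frac23\,\xi.
$$
Therefore $\xi=0$.
\end{proof}

We prove Conjecture~\ref{ms:con} under the weaker hypothesis used by Odlyzko and Richmond~\cite{or} for ordinary log-concavity.

\begin{thm}
\label{pow:th}
Let $P(z)=c_0+c_1z+\cdots+c_dz^d$, $d\ge1$, have nonnegative coefficients with $c_0,c_1,c_{d-1},c_d>0$. For all sufficiently large $N$, the coefficient sequence $a$ of $P(z)^N$ satisfies
$$
a_n^{(j)}>0\qquad\mbox{for all }0\le n\le dN\mbox{ and all }j\ge0.
$$
In particular, it is infinitely log-concave.
\end{thm}

\begin{proof}
All iterates vanish outside $0\le n\le dN$. Reversing the coefficients preserves the hypotheses and commutes with $\cL$, so it is enough to treat $n\le dN/2$. After a tilt we may assume that $c_0=c_1=1$. The case $n=0$ is trivial.

We first find an $n_0$, independent of $N$, such that the conclusion holds for $n_0\le n\le dN/2$. Let $m(t)$ and $v(t)$ be the mean and variance of the distribution which gives mass $c_kt^k/P(t)$ to $k$. The mean increases from $0$ to $d$, so there is a $t_0$ with $m(t_0)=d/2$. Both functions are continuous and positive on $(0,t_0]$ and are asymptotic to $t$ as $t\to0$. Given $1\le n\le dN/2$, choose $t\le t_0$ with $Nm(t)=n$ and put $\si^2=Nv(t)$. Then
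$$
\si^2\asymp Nt\asymp n.
$$
Here and below, constants depend only on $P$.

Fix $s_0>0$ such that $|e^{ks}-1|\le1/2$ whenever $|s|\le s_0$ and $0\le k\le d$. For such $s$,
$$
\left|\frac{P(te^s)}{P(t)}-1\right|\le\frac12\left(1-\frac1{P(t)}\right).
$$
So $\log(P(te^s)/P(t))$ is holomorphic and $O(t)$ on $|s|\le s_0$. For $|s|\le s_0/2$, Cauchy's estimates give
$$
N\log\frac{P(te^s)}{P(t)}=ns+\frac{\si^2s^2}2+O(\si^2|s|^3).
$$
When $|s|\le2\eta$ the error is $O(\La^6/\si)$. Hence $F=P^N$ satisfies condition (a) of Theorem~\ref{saddle:th} once $n$ is large. Next, expanding the square shows that $|P(te^{i\theta})|^2\le P(t)^2-2t(1-\cos\theta)$. So there is a $\gamma>0$ such that, for $\eta\le|\theta|\le\pi$,
$$
\left|\frac{P(te^{i\theta})}{P(t)}\right|^N\le\exp\left(-\frac{Nt(1-\cos\theta)}{P(t_0)^2}\right)\le e^{-\gamma\si^2\theta^2}\le e^{-\gamma\La^4}.
$$
Thus (b) also holds once $n$ is large, and we have our $n_0$.

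Only finitely many indices remain, so we may fix $n$ with $1\le n<n_0$ and let $N\to\infty$. Tilting again, we let $a$ be the coefficient sequence of $P(z/N)^N$. These polynomials converge locally uniformly to $e^z$. By~\eqref{cont}, for each fixed $j$ and $T$ we have $\|a^{(j)}-b^{(j)}\|_T\to0$, where $b_k=1/k!$.

Use Lemma~\ref{exp:le} to choose $J$ with $x_J(n)\le1/9$, and then choose $t>0$ with $t\,b_{n+1}^{(J)}=t^{-1}b_{n-1}^{(J)}$. Since $b^{(J)}$ is log-concave,
$$
t^kb_{n+k}^{(J)}\le3^{-|k|}b_n^{(J)}\qquad\mbox{for all }k.
$$
Only $k\ge-n$ matters, so convergence in $\|\cdot\|_{3t}$ gives
$$
t^k|a_{n+k}^{(J)}|\le(1+o(1))\,3^{-|k|}a_n^{(J)}
$$
uniformly in $k$. Because $1/3<\rho$, the sequence $a^{(J)}$ has a peak at $n$ for all large $N$. Lemma~\ref{peak:le} now covers every $j\ge J$. For the finitely many $j<J$ we have $a_n^{(j)}\to b_n^{(j)}>0$, and the proof is complete.
\end{proof}

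\section{Alternating errors}
\label{alt}

The error allowed in Theorem~\ref{main:th} is smaller than every power of $\la$. This cannot be avoided, and even the constant $1/\log4$ in the definition of $\ep$ is the right one.

\begin{prop}
\label{sharp:pr}
For every $\ell\ge25$, Theorem~\ref{main:th} becomes false if $\ep$ is replaced by $\ep'=\exp(-\ell^2/\log4)$.
\end{prop}

\begin{proof}
For all integers $k$, let $a_k=\exp(-\la k^2/2+(-1)^k\ep')$. The modified hypotheses hold at every $n$, with $f(z)=-\la z^2/2$ and $A_k=\exp(-\la k^2/2+\ep')$. Suppose that all the iterates were positive everywhere. By~\eqref{rec} we would have $u_j(k)=s_j+(-1)^kv_j$, where $s_j=2^j\la$, $v_0=4\ep'$, $0<v_j<s_j$ and
$$
v_{j+1}=2v_j+2\bigl(g(s_j+v_j)-g(s_j-v_j)\bigr).
$$
Since $g'$ is convex,
$$
v_{j+1}\ge2v_j\bigl(1+2g'(s_j)\bigr)=2v_j\coth(s_j/2)\ge2v_j\max(1,1/s_j).
$$
Put $x=\ell/\log2$. For $j>x$ it follows that
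$$
\frac{v_j}{s_j}\ge\frac{4\ep'}\la\prod_{m\ge0}2^{\max(x-m,0)}\ge\frac{4\ep'}\la\,2^{x^2/2}=\frac4\la>1,
$$
a contradiction.
\end{proof}

So an approximation which is accurate to every power of the curvature is still not enough to control all the iterates at once. This is why Problem~\ref{p:prob} needs more than the asymptotic expansions used for fixed $j$.

We have not tried to optimize the bound $10^9$, but the last proof suggests where the truth lies. The second term of Rademacher's series is an alternating error of relative size about $e^{-\mu/2}/\sqrt2$, and the curvature of $p$ at $n$ is about $\la=\frac\kappa4n^{-3/2}$. Treating both as constant, one expects a negative term to appear near $n$ when
$$
\frac{2\sqrt2\,e^{-\mu/2}}\la\prod_{j\ge0}\coth(2^{j-1}\la)>1.
$$
This holds until $n$ is roughly $3\cdot10^4$. The argument is only heuristic, and we record its outcome as a conjecture.

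\begin{conj}
The least $N$ such that $p^{(j)}(n)>0$ for all $n\ge N$ and all $j\ge0$ lies between $10^4$ and $10^5$.
\end{conj}

\end{document}
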